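\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Cl}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\Om}[2]{\ensuremath{\overline\Omega_{#1}\mathsf{#2}}}
\newcommand{\mc}{\mathbin{\text{\textcircled{\scriptsize m}}}}
\newcommand{\eq}[1]{\equiv_{\mathsf{#1}}}
\newcommand{\Rr}{\mathrel{\mathcal R}}
\DeclareMathOperator{\Suf}{Suf}

\begin{document}

\title{Recognizing profinite closures of regular languages beyond \pv R}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let \pv V be obtained from a locally finite pseudovariety by Mal'cev
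  products with \pv K, \pv D and \pv{LI}, as are \pv R, \pv{DA} and the
  corners of the Trotter--Weil hierarchy. We show that the closure of a
  regular language in the whole free pro-\pv V semigroup is recognized by a
  homomorphism onto a finite algebra that respects all implicit operations,
  and we compute the underlying unary semigroup. For \pv R, we determine the
  optimal size of the recognizer up to a constant factor in the exponent. No
  proper pseudovariety containing \pv{LSl} has this recognition property, and
  a subpseudovariety of \pv{DS} can have it only if it is contained in one of
  the pseudovarieties above.
\end{abstract}

\keywords{Free profinite semigroup, regular language, profinite closure,
  algebraic recognition, Mal'cev product, implicit operation}
\subjclass[2020]{Primary: 20M07; Secondary: 20M35, 68Q70}

\maketitle

\section{Introduction}

Several decision problems about a pseudovariety \pv V of finite semigroups are
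questions about closures of regular languages in the free pro-\pv V semigroup
\Om AV. Two regular languages can be separated by a \pv V-recognizable language
exactly when their closures are disjoint, and pointlike and idempotent
pointlike sets are read from finite intersections of closures. A closure need
not be open, so in general no continuous homomorphism into a finite semigroup
recognizes it. A discontinuous one may still do so.

Almeida, Costa and Zeitoun \cite{ACZ} discovered that this happens for the
pseudovariety \pv R of \Cl R-trivial semigroups. From an automaton with $m$
states over $n$ letters, they build a unary semigroup with at most
$3\cdot n!\cdot2^{(m^2+1)n}$ elements that recognizes the closure of the
language among the $\omega$-words over \pv R. Their proof relies on a basis of
identities for these $\omega$-words and on the fullness of \pv R. They suggest
that the bound may be improvable. They also ask whether a richer signature
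yields a similar theorem for groups, and whether the property is related to
tameness.

Our main result (Theorem~\ref{t:main}) extends their theorem in three
directions. It applies to every pseudovariety obtained from a locally finite
one by the operators $\pv K\mc{-}$, $\pv D\mc{-}$ and $\pv{LI}\mc{-}$, in
particular to \pv R, to \pv{DA}, and to all corners of the Trotter--Weil
hierarchy. It recognizes the closure in all of \Om AV, and not only its
$\omega$-words. Finally, the recognizing homomorphism respects all implicit
operations at once. The construction remains effective.

For \pv R, we also find the right order of magnitude (Theorem~\ref{t:size}).
The smallest recognizer has, in the worst case,
\[
  2^{\Theta(m^2\log(2+n/m)+n\log m)}
\]
elements. For $n=m$ the exponent thus drops from $m^3$ to $\Theta(m^2)$, and
for fixed $m$ the factor $n!$ disappears.

We then show that the main result is sharp in two large families. A
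pseudovariety containing \pv{LSl} has the recognition property only if it
consists of all finite semigroups, and the pseudovariety of aperiodic
semigroups fails it even for $\omega$-words (Theorem~\ref{t:LSl}). A
subpseudovariety of \pv{DS} has it only if it lies in $\pv{LI}\mc\pv W$ for
some locally finite \pv W (Theorem~\ref{t:DS}). In particular, no signature
containing the $(\omega-1)$-power works for groups. We do not obtain a
classification of all pseudovarieties with the property.

For the pseudovarieties considered here, earlier work deals with intersections
of closures rather than with recognition. Kufleitner and W\"achter \cite{KWa}
decided separation for the corners of the Trotter--Weil hierarchy. Place and
Zeitoun \cite{PZ} and Place \cite{Place} decided covering for the unambiguous
and the iterated deterministic polynomial closures of a finite class. Our
theorem gives new proofs of the corresponding results on pointlike sets. The
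origins of the tools we use are indicated where they appear.

Section~\ref{s:prelim} fixes the notation. Section~\ref{s:order} introduces
the recognizer and shows that it inherits all implicit operations.
Section~\ref{s:fact} proves that it is finite, and Section~\ref{s:rec}
computes it and states the main theorem. Section~\ref{s:size} concerns its size
for~\pv R, and Section~\ref{s:limits} contains the negative results.

\section{Preliminaries}\label{s:prelim}

We refer to \cite{Almeida,RS} for background. All pseudovarieties consist of
finite semigroups, and all alphabets are finite. We write \pv S for the class
of all finite semigroups and \pv{Sl} for that of semilattices. The
pseudovarieties \pv K, \pv D and \pv{LI} are defined respectively by
$x^\omega y=x^\omega$, $yx^\omega=x^\omega$ and $x^\omega yx^\omega=x^\omega$.
The pseudovariety \pv{LSl} corresponds to the locally testable languages, and
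\pv{DS} consists of the semigroups whose regular \Cl J-classes are
subsemigroups. A pseudovariety \pv W is \emph{locally finite} if every \Om AW
is finite.

By $S^1$ we always mean $S$ with a new identity adjoined. Fix an alphabet $A$
and let $F=(\Om AS)^1$. The content of $u\in F$ is denoted $c(u)$. We write
$u\eq Vv$ if $u$ and $v$ have the same image under the projection
$p_{\pv V}:F\to(\Om AV)^1$. A \emph{\pv V-quotient} is a continuous onto
homomorphism $\varphi:F\to S^1$ with $S\in\pv V$ and $\varphi^{-1}(1)=\{1\}$.
Thus $u\eq Vv$ if and only if all \pv V-quotients agree on $u$ and $v$. The
closure in $F$ of a \pv V-recognizable language is clopen and is a union of
$\eq V$-classes.

An \emph{implicit signature} $\sigma$ is a set of implicit operations
containing multiplication, and $\Omega^\sigma_A\pv V$ is the
$\sigma$-subalgebra of \Om AV generated by $A$. The signature $\omega$ consists
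of multiplication and the $\omega$-power. Its terms are the
\emph{$\omega$-terms}, and their values are the \emph{$\omega$-words}.

\begin{Def}
  A pseudovariety \pv V has \emph{$\sigma$-recognizable closures} if, for every
  $A$ and every regular $L\subseteq A^+$, the closure of $L$ in
  $\Omega^\sigma_A\pv V$ is recognized by a homomorphism into a finite
  $\sigma$-algebra. It has \emph{recognizable closures} if this holds when
  $\sigma$ consists of all implicit operations.
\end{Def}

In the latter case $\Omega^\sigma_A\pv V=\Om AV$, and restriction gives the
property for every other signature. The theorem of \cite{ACZ} says that \pv R
has $\omega$-recognizable closures, effectively.

The Mal'cev product $\pv Z\mc\pv V$ is generated by the finite semigroups
having a homomorphism into a member of \pv V under which the nonempty preimages
of idempotents lie in \pv Z. We call \pv V an \emph{\pv{LI}-extension} of \pv W
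if $\pv W\subseteq\pv V\subseteq\pv{LI}\mc\pv W$. For
$\pv Z\in\{\pv K,\pv D,\pv{LI}\}$, it is standard that the operator
$\pv Z\mc{-}$ is idempotent; hence it preserves the class of \pv{LI}-extensions
of \pv W.

Until the end of Section~\ref{s:rec}, \pv W is a locally finite pseudovariety,
\pv V is an \pv{LI}-extension of \pv W, and $\alpha:F\to M$ denotes the
projection onto the finite monoid $M=(\Om AW)^1$. The definition of the Mal'cev
product gives, with $\pv U=\pv K\mc\pv V$,
\begin{align}
  e^2\eq Ue,\quad u\eq Ve&\implies eu\eq Ue,\label{e:K}\\
  e^2\eq Ve,\quad \alpha(u)=\alpha(e)&\implies eue\eq Ve.\label{e:LI}
\end{align}

\begin{Lemma}\label{l:LI}
  Let $e,f\in F$ be idempotents and let $u\in F$.
  \begin{enumerate}
  \item If $\alpha(e)=\alpha(u)=\alpha(f)$, then $euf\eq Vef$.
  \item If $eu\eq Vu$ and $\alpha(u)\Rr\alpha(e)$, then $uz\eq Ve$ for some
    $z\in F$.
  \item Regular \Cl H-equivalent elements of $(\Om AV)^1$ with the same image
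    in $M$ are equal.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  All three follow from \eqref{e:LI}. For (1), $euf\eq Ve(uf)ef\eq Vef$. For
  (2), if $\alpha(uz_0)=\alpha(e)$, take $z=z_0e$. For (3), let $s,t$ be such
  elements and let $ss's=s$. The element $ts'=ss'\cdot ts'\cdot ss'$ has the
  same image as $ss'$, so $ts'=ss'$ and $t=ts's=s$.
\end{proof}

Let $\Cl G=(Q,A,\delta)$ be a finite $A$-labeled digraph. Here $\delta$ maps
$A$ into the monoid $\Cl B(Q)$ of binary relations on $Q$, and we extend it to
a continuous homomorphism on $F$. Put
\[
  \mu_{\pv V}(u)=\bigcup\{\delta(v):v\eq Vu\}.
\]
Then $\mu_{\pv V}(u)\mu_{\pv V}(v)\subseteq\mu_{\pv V}(uv)$, and each set
$\{u:(p,q)\in\mu_{\pv V}(u)\}$ is closed. If $L\subseteq A^+$ is accepted by
the automaton $(Q,A,\delta,I,T)$ and $u\ne1$, then
\begin{equation}\label{e:closure}
  p_{\pv V}(u)\text{ is in the closure of }L
  \iff\mu_{\pv V}(u)\cap(I\times T)\ne\emptyset.
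\end{equation}

We use Simon's factorization forest theorem \cite{Simon} in the following form.
Given a homomorphism $\psi:X^+\to S$ into a finite semigroup, let $K_0=X$ and
\[
  K_{h+1}=K_h\cup K_h^2\cup\bigcup_{e=e^2}\bigl(K_h\cap\psi^{-1}(e)\bigr)^+.
\]
Then $K_h=X^+$ for some $h$.

\section{A natural quasi-order}\label{s:order}

\begin{Def}
  For $u,v\in F$, write $u\preceq v$ if $\alpha(u)=\alpha(v)$ and
  $\mu_{\pv V}(xuy)\subseteq\mu_{\pv V}(xvy)$ for all $x,y\in F$. Let
  $\sim_{\pv V}$ be the associated equivalence, and let
  $S_{\pv V}(\Cl G)=\Om AS/{\sim_{\pv V}}$.
\end{Def}

The quasi-order $\preceq$ is stable under multiplication and contains $\eq V$.
For every $u$, the set $\{v:u\preceq v\}$ is closed. Although $\preceq$ is
defined from multiplication alone, it is compatible with all other operations.
Our use of factorization forests to prove this follows Pin and Weil \cite{PW}.

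\begin{Prop}\label{p:compatible}
  Let $\pi$ be an $r$-ary implicit operation. If $u_i\preceq v_i$ for all $i$,
  then $\pi(u_1,\dots,u_r)\preceq\pi(v_1,\dots,v_r)$.
\end{Prop}

\begin{proof}
  Write $\pi(\bar u)$ and $\pi(\bar v)$ for the two sides. Fix a
  \pv V-quotient $\varphi$ through which $\alpha$ factors. It suffices to find
  $w\succeq\pi(\bar u)$ with $\varphi(w)=\varphi(\pi(\bar v))$, because the set
  of all $w\succeq\pi(\bar u)$ is closed and is a union of $\eq V$-classes.

  Apply Simon's theorem to $\psi:x_i\mapsto\varphi(v_i)$, and argue by
  induction on the least $h$ with $\pi\in\overline{K_h}$. If $\pi=x_i$, take
  $w=v_i$. If $\pi$ is a product of two elements of $\overline{K_{h-1}}$,
  multiply their witnesses. Otherwise $\pi=\pi_1\pi_2\pi_3$, where
  $\pi_1,\pi_3\in\overline{K_{h-1}}$ and all three factors have the same
  idempotent value $e$ under $\psi$. Let $w_1,w_3$ be witnesses for
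  $\pi_1,\pi_3$, and put $w=w_1\pi_2(\bar u)w_3\succeq\pi(\bar u)$. Since
  $\alpha(\pi_2(\bar u))=\alpha(\pi_2(\bar v))$, \eqref{e:LI} gives
  $\varphi(w)=e\,\varphi(\pi_2(\bar u))\,e=e$.
\end{proof}

\begin{Prop}\label{p:omega}
  If $\sim_{\pv V}$ has finite index, then each of its classes other than
  $\{1\}$ contains an $\omega$-word.
\end{Prop}

\begin{proof}
  Let $k$ be the index and let $u\ne1$. The complement of $\{v:v\preceq u\}$ is
  a finite union of closed sets $\{v:w\preceq v\}$. Hence there is a
  \pv V-quotient $\varphi$, through which $\alpha$ factors, such that
  $\varphi(v)=\varphi(u)$ implies $v\preceq u$. It is therefore enough to find,
  for every $w\ne1$, an $\omega$-word $t\succeq w$ with
  $\varphi(t)=\varphi(w)$.

  Apply Simon's theorem to $\varphi|_{A^+}$, and use induction on the least $h$
  with $w\in\overline{K_h}$. Letters and finite products of elements of
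  $\overline{K_{h-1}}$ are immediate. In the remaining case,
  $w=w_1\cdots w_k\,w'\,w_{k+1}\cdots w_{2k}$, where
  $w_i\in\overline{K_{h-1}}$ and all the factors have the same idempotent value
  $e$. Choose $\omega$-words $t_i\succeq w_i$ of value $e$. There are
  $0\le i<j\le k$ such that $t'=t_1\cdots t_i$ and $r=t_{i+1}\cdots t_j$
  satisfy $t'\sim_{\pv V}t'r$. Then $t'\sim_{\pv V}t'r^{n!}$ for all $n$, and so
  $t'\preceq t'r^\omega$. Doing the same on the right, we get
  $w\preceq t'r^\omega w''s^\omega t''$, where $s$ and $t''$ are products of
  some of the $t_i$, and $r$, $w''$, $s$ have value $e$. By
  Lemma~\ref{l:LI}(1), we may take $t=t'r^\omega s^\omega t''$.
\end{proof}

\section{Left factorizations and Mal'cev products}\label{s:fact}

We now prove that $\sim_{\pv V}$ has finite index for the pseudovarieties that
interest us. Throughout this section, $\pv U=\pv K\mc\pv V$. The first lemma is
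a profinite form of the classical link between $\pv K\mc{-}$ and deterministic
products \cite{Pin}.

\begin{Lemma}\label{l:rigid}
  Let $x,y\in F$ and $a\in A$, and suppose that no $z\in F$ satisfies
  $xaz\eq Ux$.
  \begin{enumerate}
  \item If $v\eq Uxay$, then $v=x'ay'$ with $x'\eq Ux$ and $y'\eq Uy$.
  \item If $xay\eq Uxay'$, then $y\eq Uy'$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  By compactness, $s=\varphi(x)$ satisfies $s\varphi(a)<_{\Cl R}s$ for every
  sufficiently fine \pv U-quotient $\varphi:F\to S^1$. For $t\in S^1$, let
  $H_t$ be the set of words in $\varphi^{-1}(s)\,a\,\varphi^{-1}(t)$. These
  languages are pairwise disjoint, because a word has at most one prefix in
  $\varphi^{-1}(s)a$.

  Let $\eta$ be the syntactic homomorphism of $H_t$, and let $u,w\in A^+$ have
  the same idempotent value under $\varphi$. In a word $puwr$ of $H_t$, the
  marked letter $a$ cannot lie in $w$, since $\varphi(puw)=\varphi(pu)$. Hence
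  $\eta(uw)$ does not depend on the choice of $w$. If $\eta(u)$ is idempotent,
  this gives $\eta(uw)=\eta(u)$. Considering the projection
  $(\eta,\varphi)(A^+)\to S$, we conclude that $H_t$ is recognized in
  $\pv K\mc\pv U=\pv U$.

  The closures $\overline{H_t}=\varphi^{-1}(s)\,a\,\varphi^{-1}(t)$ are
  therefore disjoint unions of $\eq U$-classes. This proves (2), and (1)
  follows by compactness.
\end{proof}

In particular,
\begin{equation}\label{e:cut}
  \alpha(za)<_{\Cl R}\alpha(z)\implies
  \mu_{\pv U}(zay)=\mu_{\pv U}(z)\,\delta(a)\,\mu_{\pv U}(y).
\end{equation}
This applies with $z=1$ to every letter $a$.

A \emph{left factorization} of $u\in F\setminus\{1\}$ is a factorization
$u=za\,u_1$ with $a\in A$ and
\[
  \alpha(z)>_{\Cl R}\alpha(za)\Rr\alpha(u).
\]
One exists for every word, and hence in general by compactness. For
$\pv W=\pv{Sl}$, this is the left basic factorization of \cite{AW}. We call
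$za$ the \emph{block}. Let the \emph{depth} $d(u)$ be the greatest length of a
strict \Cl J-chain in $M$ from $\alpha(u)$ to $1$. Then $d(z)<d(u)$ and
$d(u_1)\le d(u)$.

\begin{Lemma}\label{l:tail}
  For each $u\in F$, there are a factorization $u=u'u''$ and an idempotent $f$
  such that $u'f=u'$, $fu''=u''$, $\alpha(f)\Rr\alpha(u'')$, and
  \[
    \mu_{\pv U}(uy)=\mu_{\pv U}(u')\,\mu_{\pv U}(u''y)\qquad(y\in F).
  \]
\end{Lemma}

\begin{proof}
  Iterating left factorizations gives $u=b_1\cdots b_ju_j$, where $b_j$ is the
  block of $u_{j-1}$ and $u_0=u$. By Lemma~\ref{l:rigid}, each $v\eq Uuy$ is a
  product $v_j'v_j''$ with $v'_j\eq Ub_1\cdots b_j$ and $v_j''\eq Uu_jy$. If
  some $u_j$ is $1$, take $u'=u$ and $u''=f=1$.

  Otherwise, choose $j_1<j_2<\cdots$ such that $(b_1\cdots b_{j_n},u_{j_n})$
  converges, say to $(u',u'')$. Let $g$ be an accumulation point of the
  products $b_{j_n+1}\cdots b_{j_{n+1}}$. Then $u'g=u'$, $gu''=u''$ and
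  $\alpha(g)\Rr\alpha(u'')$, so $f=g^\omega$ has the required properties. An
  accumulation point of $(v'_{j_n},v''_{j_n})$ yields the formula.
\end{proof}

\begin{Lemma}\label{l:absorb}
  Let $f$ be idempotent, with $fh\eq Uh$ and $\alpha(h)\Rr\alpha(f)$. If
  $v\eq Vh$, then $fv\eq Uh$.
\end{Lemma}

\begin{proof}
  Lemma~\ref{l:LI}(2), applied to \pv U, gives $z$ with $hz\eq Uf$. Then $zh$
  is idempotent modulo \pv U, so $zhzv\eq Uzh$ by \eqref{e:K}. Multiply on the
  left by $h$.
\end{proof}

\begin{Prop}\label{p:transfer}
  If $\sim_{\pv V}$ has index $k$, then $\sim_{\pv U}$ has index at most
  $|M|\,l^l$, where $l=2^{|Q|^2}k$. The same holds for $\pv D\mc\pv V$.
\end{Prop}

\begin{proof}
  Let $x=x'x''$ and $f$ be as in Lemma~\ref{l:tail}. Every $y\in F$ has a
  factorization $y=y'y''$ such that $\alpha(x''y')\Rr\alpha(x'')$ and either
  $y''=1$ or $y''$ begins with a letter $a$ for which
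  $\alpha(x''y'a)<_{\Cl R}\alpha(x'')$. We may choose it to depend only on $y$
  and $\alpha(x'')$. By Lemma~\ref{l:tail} and \eqref{e:cut},
  \begin{align*}
    \mu_{\pv U}(xy)
    &=\mu_{\pv U}(x')\,\mu_{\pv U}(x''y')\,\mu_{\pv U}(y'')\\
    &\subseteq\mu_{\pv U}(x')\,\mu_{\pv V}(x''y')\,\mu_{\pv U}(y'')
    \subseteq\mu_{\pv U}(xy).
  \end{align*}
  The last inclusion holds because $v\eq Vx''y'$ implies $x'v=x'fv\eq Uxy'$, by
  Lemma~\ref{l:absorb}. Thus the function $y\mapsto\mu_{\pv U}(xy)$ is
  determined by $\mu_{\pv U}(x')$ and the $\sim_{\pv V}$-class of $x''$, and
  there are at most $l$ such functions. The monoid $F$ acts on them through
  $x\mapsto xu$. The $\sim_{\pv U}$-class of $u$ is determined by its action
  and by $\alpha(u)$. The last assertion is dual.
\end{proof}

On a fixed alphabet, the operator $\pv{LI}\mc{-}$ reduces to the other two. For
$\pv W=\pv{Sl}$, this is due to Kufleitner and Weil \cite{KW}. See \cite{PZ}
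for a general version in which the number of steps depends on the language.

\begin{Prop}\label{p:collapse}
  Let $\pv V_0=\pv W$ and $\pv V_{i+1}=\pv K\mc(\pv D\mc\pv V_i)$. Then
  $\pv V_{|M|}$ and $\pv Y=\pv{LI}\mc\pv W$ induce the same congruence on $F$.
\end{Prop}

\begin{proof}
  Call an \pv{LI}-extension \pv V of \pv W \emph{$i$-exact} if $u\eq Vv$ and
  $d(u)\le i$ imply $u\eq Yv$. We show that $\pv V_i$ is $i$-exact. This is
  clear for $i=0$, as only $1$ has depth~$0$.

  Suppose that \pv V is $i$-exact, that $u\equiv_{\pv K\mc\pv V}v$, and that
  $d(u)\le i+1$. By Lemma~\ref{l:rigid}, a left factorization $u=za\,u_1$ is
  matched by a left factorization $v=\tilde za\,v_1$ whose factors are
  equivalent to those of $u$ modulo $\pv K\mc\pv V$. Since $d(z)\le i$, we have
  $z\eq Y\tilde z$. Carry out the construction of Lemma~\ref{l:tail} on $u$ and
  $v$ in parallel, along the same subsequences. We obtain $u=u'u''$, $v=v'v''$
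  and idempotents $f,\tilde f$ with
  \[
    u'\eq Yv',\qquad f\eq Y\tilde f,\qquad u''\equiv_{\pv K\mc\pv V}v''.
  \]
  By Lemma~\ref{l:LI}(2), both $u''$ and $v''$ are \Cl R-equivalent to $f$
  modulo \pv Y. In particular, $u$ and $v$ are \Cl R-equivalent modulo \pv Y.
  Dually, elements of depth at most $i+1$ that are equivalent modulo
  $\pv D\mc\pv V$ are \Cl L-equivalent modulo \pv Y.

  Now assume that $\pv V_i$ is $i$-exact, so that $\pv D\mc\pv V_i$ is too. Let
  $u\equiv_{\pv V_{i+1}}v$ with $d(u)\le i+1$, and apply the above with
  $\pv V=\pv D\mc\pv V_i$. Modulo \pv Y, the elements $u''$ and $v''$ are
  regular and \Cl R-equivalent. They are also equivalent modulo
  $\pv D\mc\pv V_i$, and so \Cl L-equivalent modulo \pv Y by the dual
  statement. Lemma~\ref{l:LI}(3) gives $u''\eq Yv''$, whence $u\eq Yv$.
\end{proof}

\section{Recognition of closures}\label{s:rec}

To compute the recognizer, we iterate left factorizations on $\omega$-terms.
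The iteration is ultimately periodic, as it is for \pv R in \cite{AZ}. Terms
are taken modulo associativity, and the empty term $1$ is allowed. Put
$N=|M|!$. By \eqref{e:LI}, $s^\omega\eq Vs^Ns^\omega$ for every $s$. Define
finite sets of terms by
\begin{gather*}
  \Suf(1)=\emptyset,\qquad\Suf(a)=\{1\},\qquad
  \Suf(st)=\Suf(s)\,t\cup\Suf(t),\\
  \Suf(s^\omega)=\bigcup_{0\le i<N}\Suf(s)\,s^is^\omega.
\end{gather*}
By induction on $t$, if $s\in\Suf(t)$ then $\Suf(s)\subseteq\Suf(t)$.

\begin{Lemma}\label{l:terms}
  Given $g\in M$ and a term $t$ with $g\alpha(t)<_{\Cl R}g$, one can compute a
  term $z$, a letter $a$ and $t'\in\Suf(t)$ such that
  $g\alpha(z)>_{\Cl R}g\alpha(za)\Rr g\alpha(t)$ and $t\eq Vzat'$ for every
  \pv{LI}-extension \pv V of \pv W.
\end{Lemma}

\begin{proof}
  We use induction on $t$, the case of a letter being clear. If $t=t_1t_2$,
  apply the induction hypothesis to $(g,t_1)$ when
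  $g\alpha(t_1)\Rr g\alpha(t)$, and to $(g\alpha(t_1),t_2)$ otherwise. If
  $t=s^\omega$, let $i$ be least such that $g\alpha(s^i)\Rr g\alpha(t)$. Then
  $1\le i\le N$ and $t\eq Vs^{i-1}\cdot s\cdot s^{N-i}s^\omega$. Apply the
  induction hypothesis to $(g\alpha(s^{i-1}),s)$.
\end{proof}

\begin{Prop}\label{p:compute}
  If $\mu_{\pv V}$ is computable on $\omega$-terms, then so are
  $\mu_{\pv K\mc\pv V}$ and $\mu_{\pv D\mc\pv V}$.
\end{Prop}

\begin{proof}
  By duality we need only treat $\pv U=\pv K\mc\pv V$. We compute
  $\mu_{\pv U}(t)$ by recursion on $d(t)$. Repeated use of Lemma~\ref{l:terms}
  with $g=1$ gives $t\eq Ub_1\cdots b_jt_j$, with $b_j=z_ja_j$ and
  $t_j\in\Suf(t)$. Since $d(z_j)<d(t)$, we can compute
  $\Gamma_j=\mu_{\pv U}(z_j)\delta(a_j)$. By \eqref{e:cut},
  $\mu_{\pv U}(t)=\Gamma_1\cdots\Gamma_j\,\mu_{\pv U}(t_j)$. If some $t_j$ is
  $1$, we are done.

  Otherwise $t_i=t_j$ for some $i<j$. Put $b=b_{i+1}\cdots b_j$ and
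  $\Gamma=\Gamma_{i+1}\cdots\Gamma_j$. It suffices to show that
  \[
    \mu_{\pv U}(t_i)=\Gamma^\omega\mu_{\pv V}(t_i),
  \]
  where $\Gamma^\omega$ is the idempotent power of $\Gamma$. The inclusion from
  left to right follows from $\mu_{\pv U}(t_i)=\Gamma\mu_{\pv U}(t_i)$. For the
  other one, $\Gamma^\omega\subseteq\mu_{\pv U}(b^{n!})$ for large $n$, so that
  $\Gamma^\omega\subseteq\mu_{\pv U}(b^\omega)$. Moreover,
  $b^\omega t_i\eq Ut_i$ and $\alpha(b^\omega)\Rr\alpha(t_i)$. Hence
  Lemma~\ref{l:absorb} gives
  $\mu_{\pv U}(b^\omega)\mu_{\pv V}(t_i)\subseteq\mu_{\pv U}(t_i)$.
\end{proof}

\begin{Thm}\label{t:main}
  Let \pv V be obtained from a locally finite pseudovariety \pv W by finitely
  many applications of $\pv K\mc{-}$, $\pv D\mc{-}$ and $\pv{LI}\mc{-}$. Let
  $(Q,A,\delta,I,T)$ be a finite automaton accepting $L\subseteq A^+$, with
  underlying digraph \Cl G.
  \begin{enumerate}
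  \item The semigroup $S_{\pv V}(\Cl G)$ is finite. Every implicit operation
    has an interpretation on it for which the natural map
    $\rho:\Om AV\to S_{\pv V}(\Cl G)$ is a homomorphism. The restriction of
    $\rho$ to $\Omega^\omega_A\pv V$ is onto.
  \item The closure of $L$ in \Om AV is $\rho^{-1}(P)$, where $P$ is the set of
    classes of those $u$ for which $\mu_{\pv V}(u)$ meets $I\times T$.
  \item The multiplication and $\omega$-power of $S_{\pv V}(\Cl G)$, the map
    $\rho|_A$ and the set $P$ can be computed from the automaton, the sequence
    of operators, and the $A$-generated semigroup \Om AW.
  \end{enumerate}
  In particular, \pv V has recognizable closures.
\end{Thm}

\begin{proof}
  If the operator $\pv{LI}\mc{-}$ is used, then $\pv V=\pv{LI}\mc\pv W$. By
  Proposition~\ref{p:collapse}, we may therefore assume that only the other two
  operators are used. The congruence $\sim_{\pv W}$ is the kernel of $\alpha$,
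  and $\mu_{\pv W}$ can be read from the image of $A^*$ in $M\times\Cl B(Q)$.
  Proposition~\ref{p:transfer} then gives a computable bound $k$ on the index
  of $\sim_{\pv V}$, and Proposition~\ref{p:compute} shows that $\mu_{\pv V}$
  is computable on $\omega$-terms. Now (1) follows from
  Propositions~\ref{p:compatible} and~\ref{p:omega}, and (2) from
  \eqref{e:closure}.

  By (1), the set of classes represented by terms of height at most $h$ grows
  strictly with $h$ until it contains all classes. So the finitely many terms
  of height at most $k$, together with $1$, represent all classes. To decide
  whether $t\sim_{\pv V}t'$, compare $\alpha(t)$ with $\alpha(t')$, and
  $\mu_{\pv V}(xty)$ with $\mu_{\pv V}(xt'y)$ for $x,y$ in this finite set.
  This proves (3).
\end{proof}

The theorem applies to $\pv R=\pv K\mc\pv{Sl}$, to its dual \pv L, and to
$\pv{DA}=\pv{LI}\mc\pv{Sl}$. It applies to the corners
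$\pv R_{i+1}=\pv K\mc\pv L_i$ and $\pv L_{i+1}=\pv D\mc\pv R_i$ of the
Trotter--Weil hierarchy, where $\pv R_2=\pv R$ and $\pv L_2=\pv L$ \cite{KW}.
For a locally finite pseudovariety of groups \pv H, it also applies to
$\pv{DRH}=\pv K\mc(\pv{Sl}\vee\pv H)$ and to
$\pv{DO}\cap\overline{\pv H}=\pv{LI}\mc(\pv{Sl}\vee\pv H)$. Taking
$\pv V=\pv R$ and restricting $\rho$ to $\omega$-words recovers the recognition
result of \cite{ACZ}.

Let $\varphi:A^+\to S$ be onto a finite semigroup. A subset $P$ of $S$ is
\pv V-pointlike when the closures in \Om AV of the languages $\varphi^{-1}(s)$,
$s\in P$, have a common point. It is \pv V-idempotent pointlike when they have
a common idempotent.

\begin{Cor}
  For \pv V as in Theorem~\ref{t:main}, both properties are decidable, provided
  that \Om AW is computable from $A$.
\end{Cor}

\begin{proof}
  The Cayley digraph of $S^1$ accepts all the languages $\varphi^{-1}(s)$, so a
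  single $\rho$ recognizes all their closures. A fiber of $\rho$ contains an
  idempotent if and only if its image is fixed by the $\omega$-power of
  $S_{\pv V}(\Cl G)$.
\end{proof}

For pointlike sets, this also follows from \cite{Place,PZ}. For idempotent
pointlike sets of \pv R and \pv{DA}, see \cite{ACZ,ACZred}.

\section{The size of the recognizer for \texorpdfstring{\pv R}{R}}
\label{s:size}

In this section, $\pv V=\pv R$ and $\pv W=\pv{Sl}$, so that $\alpha$ is the
content. We write $\mu=\mu_{\pv R}$, $m=|Q|$ and $n=|A|$. For $B\subseteq A$,
let $\varepsilon(B)=\bigcup\delta(B^*)$, a reflexive and transitive relation.
The cumulative content of $x\in F$ is $\vec c(x)=\{a\in A:xa\eq Rx\}$.

Given $B$, every $y\in F$ has a factorization $y=y'y_B$ in which
$c(y')\subseteq B$ and $y_B$ is $1$ or begins with a letter outside $B$. If
$B=\vec c(x)$, then $xy'\eq Rx$. By \Cl R-triviality, Lemma~\ref{l:rigid}
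applies to $x$ and any letter outside $B$. Hence, for any such factorization,
\begin{equation}\label{e:R}
  \mu(xy)=\mu(x)\mu(y_B)\quad\text{and}\quad\mu(x)\varepsilon(B)=\mu(x)
  \qquad(B=\vec c(x)).
\end{equation}

Write $w\in\Om AS$ as $a_1u_1\cdots a_ku_k$, with distinct letters $a_j$ and
$c(u_j)\subseteq B_j=\{a_1,\dots,a_j\}$. For $0\le j<k$, put
\[
  w_j=a_{j+1}u_{j+1}\cdots a_ku_k,\qquad G_j=\varepsilon(B_j)\mu(w_j).
\]
By \eqref{e:R}, $\mu(w_{j-1})=\mu(a_ju_j)\mu(w_j)$, and
$\mu(a_ju_j)\subseteq\varepsilon(B_j)$. Therefore
$G_0\subseteq\dots\subseteq G_{k-1}$. A similar monotonicity is built into the
recognizer of \cite[Section~4]{ACZ}, but it is not used in the estimate given
there.

\begin{Lemma}\label{l:data}
  The $\sim_{\pv R}$-class of $w$ is determined by $c(w)$, $\vec c(w)$ and the
  function $a_{j+1}\mapsto G_j$ on $c(w)$.
\end{Lemma}

\begin{proof}
  Let $x,y\in F$ and $B=\vec c(x)$. If $c(w)\subseteq B$, then
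  $\mu(xwy)=\mu(xy)$. Otherwise, let $j$ be least such that $a_{j+1}\notin B$.
  Lemma~\ref{l:rigid}(2) gives $\vec c(w_j)=\vec c(w)$. By \eqref{e:R},
  \[
    \mu(xwy)=\mu(x)\,\mu(w_j)\,\mu(y_{\vec c(w)})
    =\mu(x)\,G_j\,\mu(y_{\vec c(w)}).
  \]
  Finally, $G_j$ is the smallest value of the function on $c(w)\setminus B$.
\end{proof}

The chains $(G_j)$ that can occur are far fewer than arbitrary chains. For
$C\subseteq Q$ and a relation $G$, we write $CG$ for the image of $C$ under
$G$.

\begin{Lemma}\label{l:chains}
  Fix reflexive transitive relations
  $\varepsilon_1\subseteq\dots\subseteq\varepsilon_l$ on $Q$. Let
  $H_1,\dots,H_l$ range over the sequences of relations such that
  $H_{j-1}=N_jH_j$ for some $N_j\subseteq\varepsilon_j$ $(1<j\le l)$. Then at
  most $18^{m^2}4^{ml}$ sequences $(G_j)=(\varepsilon_jH_j)$ arise.
\end{Lemma}

\begin{proof}
  Each sequence $(G_j)$ is increasing. A \emph{component} is a class $C$ of
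  some equivalence $\varepsilon_j\cap\varepsilon_j^{-1}$. The indices $j$ for
  which it is a class form an interval $I_C$, and for $j\in I_C$ all states of
  $C$ have the same image $CG_j$. Two components are disjoint or nested, so
  there are fewer than $2m$ of them. We attach to $(H_j,N_j)$ a code in three
  parts.

  \emph{First part.} For each component $C$ and each $s\in Q$, record whether
  $s\in CG_j$ holds for all, none, or only some of the $j\in I_C$. There are at
  most $9^{m^2}$ possibilities. In the last case, we say that $(C,s)$
  \emph{switches}, at the least index $\tau\in I_C$ with $s\in CG_\tau$. If
  $(C,s)$ switches and $C\subsetneq C'$, then $s\in C'G_j$ for all
  $j\in I_{C'}$. So, for fixed $s$, the switching components are disjoint.

  \emph{Second part.} For $i\le j$ in $I_C$, define $R_{i,j}\subseteq C$ by
  $R_{i,i}=C$ and $R_{i,j+1}=R_{i,j}N_{j+1}\cap C$. These sets increase with
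  $i$. Record the sets
  \[
    D_j(C)=\{i\in I_C:\min I_C<i\le j,\ R_{i-1,j}\ne R_{i,j}\}
    \qquad(j\in I_C).
  \]
  We have $|D_j(C)|\le|C|$ and $D_{j+1}(C)\subseteq D_j(C)\cup\{j+1\}$. Each
  step thus leaves at most $2^{|C|+1}\le4^{|C|}$ choices, which gives at most
  $4^{ml}$ possibilities in all.

  \emph{Third part.} Suppose that $(C,s)$ switches at $\tau$. Let $j^*$ be the
  least $j\in I_C$ such that $s\in(C\varepsilon_j\setminus C)G_j$, and let
  $j^*=1+\max I_C$ if there is none. Then $\tau\le j^*$. For $i\le j<j^*$ in
  $I_C$, we claim that
  \[
    s\in CG_i\iff s\in R_{i,j}H_j.
  \]
  Indeed, $G_i=\varepsilon_iN_{i+1}\cdots N_jH_j$, and a path witnessing
  $s\in CG_i$ has its intermediate states in $C$, by the definition of $j^*$.
  The converse is clear. Consequently $\tau\in D_{j^*-1}(C)\cup\{j^*\}$, and we
  record the rank of $\tau$ in this set. For fixed $s$, this leaves at most
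  $\prod(|C|+1)\le2^m$ choices, and so $2^{m^2}$ in all.

  It remains to see that the code determines $(G_j)$. Suppose that
  $(G_j)\ne(G'_j)$ have the same code. Choose $s$ such that the preimages of
  $s$ under $G_j$ and $G_j'$ differ for some $j$, and take $j$ largest. Among
  the components of $\varepsilon_j$ on which they differ, choose $C$ from which
  no other is reachable by $\varepsilon_j$. Say $s\in CG_j\setminus CG'_j$. By
  the first part of the code, $(C,s)$ switches in both sequences. We have
  $s\notin(C\varepsilon_j\setminus C)G'_j$, and by the choice of $C$ the same
  holds for $G_j$. Thus $j^*>j$ in both sequences, and by the choice of $j$ the
  two values of $j^*$ coincide. The code then gives the same $\tau$ in both, a
  contradiction.
\end{proof}

\begin{Thm}\label{t:size}
  Let $m\ge6$, $n\ge2$ and $\beta=m^2\log(2+n/m)+n\log m$.
  \begin{enumerate}
  \item For every digraph \Cl G with $m$ vertices over $n$ letters,
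    \[
      |S_{\pv R}(\Cl G)|\le
      \min\Bigl\{2^n(m^2+2)^{m^2+n},\
      3\cdot2^n\,n!\,\bigl(72\lceil n/m\rceil\bigr)^{m^2}\Bigr\}
      =2^{O(\beta)}.
    \]
  \item Some automaton with $m$ states over $n$ letters accepts a language
    whose closure in $\Omega^\omega_A\pv R$ is recognized only by semigroups
    with $2^{\Omega(\beta)}$ elements.
  \end{enumerate}
\end{Thm}

\begin{proof}
  (1) We count the data in Lemma~\ref{l:data}. There are at most $2^n$ choices
  for $\vec c(w)$. The distinct relations $G_j$ form a chain with at most
  $m^2+1$ members. For each pair of states, record the rank of the first member
  containing it, if any. For each letter, record the rank of its value, if it
  lies in $c(w)$. This gives the first bound, which is $2^{O(\beta)}$ for
  $n\ge m^2$.

  For the second bound, fix the word $a_1\cdots a_k$, for which there are fewer
  than $3\cdot n!$ choices, and put $h=\lceil n/m\rceil$. Apply
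  Lemma~\ref{l:chains} to the relations $\varepsilon(B_j)$ and $\mu(w_j)$ with
  $j<k$ a multiple of $h$. There are at most $m$ such indices, so the
  corresponding subsequence of $(G_j)$ takes at most $72^{m^2}$ values. Given
  this subsequence, there are at most $h$ possibilities for when, if ever, a
  given pair of states enters $G_j$. The resulting bound is $2^{O(\beta)}$ for
  $n\le m^2$.

  (2) We exhibit many words that are pairwise distinguished, with respect to
  the closure, by contexts of $\omega$-words. By \eqref{e:cut}, $\mu$ and
  $\delta$ agree on words. Unused states and letters may be added freely.

  Suppose first that $n\le m$, so that $\beta=O(m^2)$. Bounds of this order for
  two-generated semigroups of relations go back to \cite{KR}; here is a direct
  example. Let $k=\lfloor(m-1)/2\rfloor$, and take as states the disjoint union
  of $\mathbb Z/k$ and $\mathbb Z/(k+1)$. The letter $a$ adds $1$. The letter
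  $b$ labels a loop at each state and an edge from the first zero, which is
  initial, to the second zero, which is terminal. Let $K=k(k+1)$, and consider
  the $2^K$ words $b^{e_1}a\cdots b^{e_K}a$ with $e_i\in\{0,1\}$. By the
  Chinese remainder theorem, each $e_i$ is tested by some context $(a^p,a^q)$.

  Now let $n\ge m$, and put $h=\lfloor m/2\rfloor$ and $k=n-h-1\ge n/3$. The
  states are $1,\dots,h$ and $1',\dots,h'$, with $1'$ initial and $h$ terminal.
  The $n$ letters are as follows:
  \begin{itemize}
  \item $k$ \emph{markers}, which fix every state;
  \item $t_1,\dots,t_{h-1}$, where $t_i$ maps $i$ to $i+1$, is undefined at
    $i+1$, and fixes all other states;
  \item $a$, which labels the edges $p'\to(p+1)'$;
  \item $b$, which labels the edges $p'\to p'$ and $p'\to p$.
  \end{itemize}
  Let $B$ consist of $b$, the $t_i$ and some markers. Let $z$ be a word of
  content $B$, and put $x=a^{p-1}z^\omega$. Then $\vec c(x)=B$. The image of
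  $1'$ under $\mu(x)$ contains $p'$, so by \eqref{e:R} it equals
  $\{p'\}\varepsilon(B)=\{p',p,p+1,\dots,h\}$. Let $w$ be a word in the markers
  and the $t_i$, with $c(w)\nsubseteq B$. By \eqref{e:R},
  $x\,w\,t_s\cdots t_{h-1}$ lies in the closure if and only if $w_B$ maps some
  state $r\in\{p,\dots,h\}$ to $s$. As $w_B$ acts on $\{1,\dots,h\}$ by a
  partial injection, contexts determine this action.

  Consider first the $h^k$ words $C_1t_1C_2\cdots t_{h-1}C_h$, obtained by
  distributing the markers among $h$ factors $C_i$, each written in a fixed
  order. The suffix starting at a marker of $C_i$ maps $i$, and no other state,
  to $h$. Letting $B$ omit one marker at a time, we see that these words are
  pairwise distinguished. Their number is $2^{\Omega(n\log m)}$.

  Next, let $\ell=\lfloor m/6\rfloor$ and
  $q=\lfloor k/\ell\rfloor\ge\lfloor2n/m\rfloor$. Consider words made of $\ell$
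  \emph{phases}, each consisting of $q$ \emph{slots}. Each slot begins with its
  own marker, fixed in advance. For $0\le j<\ell$, phase $j$ contains each
  letter $t_{2i-1+j}$ $(1\le i\le\ell)$ exactly once, in a slot of our choice.
  Place a token $i$ on state $2i-1$. In phase $j$, this token moves from $2i-1+j$
  to $2i+j$ during the chosen slot, and no other token is affected by that
  move. Two different systems of choices put some token at different states at
  the beginning of some slot, while its final state is the same. The suffixes
  starting at this slot then act differently. Taking for $B$ the set whose
  markers are the earlier ones distinguishes the two words. This gives
  $q^{\ell^2}=2^{\Omega(m^2\log(2+n/m))}$ words. The larger of the two families
  has $2^{\Omega(\beta)}$ members.
\end{proof}

\section{Limits of recognition}\label{s:limits}

Closures over \pv S are clopen, so \pv S has recognizable closures. No other
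pseudovariety containing \pv{LSl} does.

\begin{Thm}\label{t:LSl}
  Let \pv V be a pseudovariety containing \pv{LSl}.
  \begin{enumerate}
  \item If $\pv V\ne\pv S$, then \pv V does not have recognizable closures.
  \item If \pv V omits some finite cyclic group, then \pv V does not have
    $\omega$-recognizable closures.
  \end{enumerate}
\end{Thm}

\begin{proof}
  (1) Choose $u,v\in\Om BS$ with $u\eq Vv$, and a continuous homomorphism
  $\varphi$ into a finite monoid $S$ with $\varphi(u)\ne\varphi(v)$. Add a new
  letter $a$, with $\varphi(a)=1$, and let $L$ be the set of nonempty words of
  value $\varphi(v)$. Suppose that the closure of $L$ is a union of classes of a
  congruence of finite index. Then there are distinct positive integers $n_s$
  $(s\in S)$ such that the powers $a^{n_s}$ are all congruent.

  Lift each word $b_1\cdots b_k$ over $B$ to the word
  $(s_0,b_1)\cdots(s_{k-1},b_k)$ over $S\times B$, where
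  $s_i=\varphi(b_1\cdots b_i)$. Let $\tilde u$ be an accumulation point of the
  lifts of a sequence of words converging to $u$. Consider the substitutions
  \[
    \theta(s,b)=a^{n_s}b,\qquad\theta'(s,b)=a^{n_1}b.
  \]
  Since $\tilde u$ is an implicit operation, the images over \pv V of
  $\theta(\tilde u)$ and $\theta'(\tilde u)$ are congruent. The second is
  obtained from $u$ by $b\mapsto a^{n_1}b$. Over \pv V we may replace $u$ by
  $v$, so it lies in the closure of $L$. Hence so does the first.

  However, $\theta(\tilde u)$ is a limit of words from the language $K$ of all
  $a^{n_{s_0}}b_1\cdots a^{n_{s_{k-1}}}b_k$ with $s_0=1$,
  $s_i=s_{i-1}\varphi(b_i)$ and $s_k=\varphi(u)$. These conditions concern only
  prefixes, suffixes and factors of bounded length, so $K$ is locally testable.
  As $K$ is \pv V-recognizable and disjoint from $L$, the closures of $K$ and
  $L$ are disjoint, a contradiction.

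  (2) Let $S=\mathbb Z/k\notin\pv V$ and $B=\{b\}$, and let $\varphi(b)$
  generate $S$. There are $u_0\eq Vv_0$ with $\varphi(u_0)\ne\varphi(v_0)$.
  Take $u=u_0^\omega=b^\omega$ and $v=u_0^{\omega-1}v_0$. For $\tilde u$ we may
  take the $\omega$-power of the lift of $b^k$. This is an $\omega$-word, so the
  argument above applies to congruences of $\omega$-semigroups.
\end{proof}

\begin{Thm}\label{t:DS}
  Let $\pv V\subseteq\pv{DS}$, and let $\sigma$ contain the $(\omega-1)$-power.
  If \pv V has $\sigma$-recognizable closures, then \pv V is an
  \pv{LI}-extension of a locally finite pseudovariety.
\end{Thm}

\begin{proof}
  We use the following standard facts \cite[Chapter~8]{Almeida}. Let $J$ be a
  regular \Cl J-class of $S\in\pv{DS}$. Then $J$ is completely simple, and the
  factors of elements of $J$ form a subsemigroup $S_J$, of which $J$ is an
  ideal. In particular, if $f$ is idempotent and $c(u)\subseteq c(f)$, then
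  $fuf$ lies in the maximal subgroup at $f$, modulo \pv{DS}.

  Let $z$ be a word of content $C$, and let $e=z^\omega\in\Om CV$. We first show
  that
  \begin{equation}\label{e:finite}
    \{eue:u\in C^+\}\text{ is finite.}
  \end{equation}
  Let $\bar C$ be a disjoint copy of $C$, and put $L=(z\bar z)^+$ and
  $f=(z\bar z)^\omega$. Take a congruence of finite index on
  $\Omega^\sigma_{C\cup\bar C}\pv V$ that saturates the closure of $L$. If
  $u,v\in C^+$ are congruent, then $g=(fuf)^{\omega-1}fvf$ is congruent to
  $(fuf)^\omega=f$, and so it lies in the closure of $L$. Define continuous
  homomorphisms into \Om CV by
  \[
    \theta_1(a)=\theta_2(\bar a)=a,\qquad\theta_1(\bar a)=\theta_2(a)=e
    \qquad(a\in C).
  \]
  Both map $z\bar z$ to $ze$, so they agree on the closure of $L$. Therefore
  $(eue)^{\omega-1}eve=\theta_1(g)=\theta_2(g)=e$, that is, $eue=eve$. This
  proves \eqref{e:finite}.

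  For $S\in\pv V$, consider the following classical congruence (see
  \cite[Chapter~4]{RS}). Put $s\approx t$ if, for every regular \Cl J-class
  $J$, either $s,t\notin S_J$, or $s,t\in S_J$ and $psq=ptq$ for all
  $p,q\in J$. If $s\approx s_0=s_0^2$, then $s_0ss_0=s_0$. Hence \pv V is an
  \pv{LI}-extension of the pseudovariety \pv W generated by all the quotients
  $S/{\approx}$.

  It remains to show that \pv W is locally finite. Fix $A$ and two new letters
  $x,y$. For each nonempty $B\subseteq A$, let $z_B$ be a word of content $B$,
  and put $e_B=(xz_By)^\omega$. By \eqref{e:finite}, the pair
  $(c(u),e_{c(u)}xuy\,e_{c(u)})$, computed over \pv V, takes finitely many
  values as $u$ ranges over $A^+$. Suppose that $u$ and $v$ give the same pair,
  with content $B$. Evaluate $A$ in some $S\in\pv V$, and let $J$ be a regular
  \Cl J-class. Then $u\in S_J$ if and only if $v\in S_J$. If both hold,
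  evaluate $x$ and $y$ at arbitrary $p,q\in J$. The value of $e_B$ is an
  idempotent that is \Cl R-equivalent to $p$ and \Cl L-equivalent to $q$, and
  so $puq=pvq$. Thus $u\approx v$, and \pv W satisfies $u=v$. Hence \Om AW is
  finite.
\end{proof}

\begin{Cor}\label{c:DS}
  \leavevmode
  \begin{enumerate}
  \item A pseudovariety $\pv V\subseteq\pv{DS}$ with $\pv V=\pv{LI}\mc\pv V$
    has recognizable closures if and only if $\pv V=\pv{LI}\mc\pv W$ for some
    locally finite \pv W.
  \item Let \pv H be a pseudovariety of groups, and let $\sigma$ contain the
    $(\omega-1)$-power. Each of \pv H, \pv{DRH} and
    $\pv{DO}\cap\overline{\pv H}$ has $\sigma$-recognizable closures if and
    only if \pv H is locally finite.
  \end{enumerate}
\end{Cor}

\begin{proof}
  Combine Theorems~\ref{t:main} and~\ref{t:DS}. For (2), suppose that \pv H is
  contained in an \pv{LI}-extension of a locally finite \pv W. If $u\eq Wv$,
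  then \eqref{e:LI} gives $u^\omega(u^{\omega-1}v)u^\omega\eq Hu^\omega$, so
  that $u\eq Hv$. Hence \pv H is locally finite.
\end{proof}

For the pseudovariety \pv G of all finite groups, enriching the signature of
the $(\omega-1)$-power therefore never helps, which answers the question on
groups in \cite[Section~2]{ACZ}. The hypothesis on $\sigma$ is needed. Indeed,
$\Omega^\omega_A\pv G$ is $A^*$ with the constant $\omega$-power $1$, and the
closure there of a regular language is regular \cite{PR,RZ}. It is thus
recognized by its syntactic monoid, with the constant $\omega$-power. This
corrects a remark in the arXiv version of \cite{ACZ}, where the finite members
of the variety of $\omega$-semigroups generated by \pv G are taken to be
groups.

It also follows that, in general, neither recognizability of closures nor
tameness for arbitrary systems implies the other. Abelian groups are completely
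tame for the $(\omega-1)$-power \cite{AD}, but they fail the recognition
property by Corollary~\ref{c:DS}. Conversely, \pv G has $\omega$-recognizable
closures, although the equation $ay=b$, for distinct letters $a,b$, has a
solution over \pv G and none in $\omega$-words.

We do not know whether every pseudovariety other than \pv S with recognizable
closures is an \pv{LI}-extension of a locally finite one. By
Theorems~\ref{t:LSl} and~\ref{t:DS}, a counterexample can neither contain
\pv{LSl} nor be contained in \pv{DS}. Theorem~\ref{t:main} also does not cover
all \pv{LI}-extensions: the meet and join levels of the Trotter--Weil hierarchy
are not treated here.

\end{document}
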